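\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\EC}{\widehat{\mathcal{DC}}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\vfi}{\varphi}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Disoriented homology and arbitrary branched covers}
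\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to read the homology and the intersection pairing of any branched cover from a projection of its branch set.

Owens and Strle did this for double covers of the 4-ball, using disoriented homology and a pairing of Gordon-Litherland type. We extend their theorem to covers of any degree, regular or not, of any compact oriented PL manifold of any dimension. The branch set may be singular and the projection need only be generic. In every case the intersection pairing is given by linking numbers in a sphere.

The same construction computes torsion linking forms and twisted intersection pairings of complements. It also gives the Levine-Tristram and multivariable signatures of a link from a projection of any oriented bounding surface in the 4-ball.
\end{abstract}

\maketitle

\section{Introduction}

Branched covers turn questions about a submanifold of codimension two into questions about a manifold, and one then needs to know the homology and intersection pairing of that manifold. For the double cover of $B^4$ branched along a surface pushed in from $S^3$, Gordon and Litherland \cite{gl} showed that both are visible on the surface: the pairing is the linking number of one curve with the double push-off of another. Owens and Strle \cite[Theorem 2]{os} extended this to all properly embedded surfaces in $B^4$. From a projection to $S^3$ adapted to a handle decomposition they build a \emph{disoriented} chain complex, whose chains reverse orientation each time they pass over a lower sheet. They prove, by way of a Kirby diagram, that this complex and a linking pairing on it compute the homology and intersection pairing of the double cover.

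The purpose of this paper is to remove the restrictions on the degree of the cover, on the dimension, on the ambient manifold and on the projection. Consider first a subset $F$ of codimension two in the ball $B^n$, with radial projection $P\subset S^{n-1}$. Let $V$ be a module over the fundamental group of the complement of $F$; for a $d$-fold cover this is the permutation module $\zz^d$. A disoriented chain is a chain on $F$ that carries, on a sheet with meridian $\mu$, a \emph{weight} in $(1-\mu)V$. Reversal of orientation is replaced by the following rule:
\begin{quote}
when a chain of weight $w$ passes over a lower sheet with meridian $\mu$, it continues with weight $\mu w$ and leaves the weight $(1-\mu)w$ on the lower sheet.
\end{quote}
For $\mu=-1$ this gives the sign change and the coefficient $2$ of \cite{os}. Any other compact connected oriented manifold $M$ is obtained from a ball by identifications along the boundary sphere. We treat that sphere as one more sheet, lying above all the others, and again obtain a complex from a picture in $S^{n-1}$. We write $DH_*(P;V)$ for its homology and prove the following (see Theorem \ref{thm:homology} for arbitrary modules).

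\begin{maintheorem}\label{thm:A}
Let $M$ be a compact connected oriented PL $n$-manifold, let $X\to M$ be a $d$-fold cover branched along a subpolyhedron $F$ of codimension two, and let $P\subset S^{n-1}$ be a regular projection of $F$. Then
$$DH_*(P;\zz^d)\cong H_{*+1}(X;\zz).$$
\end{maintheorem}

Regularity is a general position condition, defined in Section \ref{sec:proj}. The rule above conserves total weight, so a disoriented cycle $a$ projects to an ordinary cycle $\bar a$ in $S^{n-1}$ with coefficients in $V$. Two disoriented cycles $a,b$ whose dimensions add up to $n-2$ can be arranged to meet in finitely many points. At each of them we write the weight of $b$ as $v-\mu v$, and push $v$ off to one side of the sheet and $-\mu v$ to the other. This produces a cycle $\tau b$ disjoint from $\bar a$ (see Theorem \ref{thm:pairing} for the general statement).

\begin{maintheorem}\label{thm:B}
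If $X$ is a manifold and $k+l=n-2$ with $k,l\ge0$, then the isomorphism of Theorem \ref{thm:A} identifies the intersection pairing $H_{k+1}(X)\times H_{l+1}(X)\to\zz$ with
$$\lambda(a,b)=\lk(\bar a,\tau b).$$
\end{maintheorem}

For $M=B^4$ and $d=2$ these two statements give the theorem of Owens and Strle, and in Section \ref{sec:ball} we recover their complex. Every closed connected oriented PL 4-manifold is a 5-fold cover of $S^4$ branched along a locally flat surface \cite{ip}, so the intersection form of each such manifold is the pairing $\lambda$ of a labelled surface diagram in $S^3$. Other choices of $V$ give the torsion linking form of $X$, and twisted or equivariant intersection pairings of $M\sm F$. In particular we obtain a signature formula.

\begin{maintheorem}\label{thm:C}
Let $L=L_1\cup\dots\cup L_r$ be an oriented colored link bounding oriented locally flat PL surfaces $F_1,\dots,F_r\subset B^4$ which meet only in transverse double points. For any regular projection $P$ of their union and any $\omega\in(S^1\sm\{1\})^r$, the multivariable signature of $L$ is
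$$\sigma_L(\omega)=\sign\big(\lambda\text{ on }DH_1(P;\cc_\omega)\big).$$
For $r=1$ this is the Levine-Tristram signature.
\end{maintheorem}

Apart from \cite{os}, linking number formulas of this kind are known for cyclic covers along pushed-in Seifert surfaces \cite{ka,v1} and for abelian coefficients on the complement of a pushed-in C-complex \cite{cf,cft}. Cahn, Mati\'c and Ruppik \cite{cmr} give algorithms for the homology and intersection form of an arbitrary cover of $S^4$ branched along a bridge-trisected surface, which apply also to ribbon surfaces in $B^4$. They pass to a trisection of the cover and use its central surface, as in \cite{fksz,fm}; see \cite{ms} for twisted coefficients and manifolds with boundary. Homology groups of branched covers of $S^5$ are computed in a similar way in \cite[Appendix A]{abknp}. Our method works on the projection itself and is the same in all dimensions. Unlike \cite{os,cmr}, it does not produce a Kirby or trisection diagram of the cover.

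Several ingredients are classical. In low degrees the crossing rule is a form of Fox's free calculus \cite{fox3}, and the groups $(1-\mu)V$ are the vanishing cycles of Picard-Lefschetz theory. Cones on a knot diagram have long been used to decompose branched covers of $S^3$ into cells; see \cite{ck} and the work of Perko discussed there. The proof of Theorem \ref{thm:A} is an elementary version of a Leray spectral sequence argument for the radial projection.

The paper is organized as follows. Section \ref{sec:proj} describes projections and the cell decompositions they determine. We define disoriented homology in Section \ref{sec:DH} and the pairing $\lambda$ in Section \ref{sec:GL}. Theorem \ref{thm:A} is proved in Section \ref{sec:hom} and Theorem \ref{thm:B} in Section \ref{sec:int}. In Section \ref{sec:ball} we reduce the complex to one summand for each handle of $F$ and compute examples. Section \ref{sec:sig} contains the proof of Theorem \ref{thm:C}.

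\section{Codimension-two subsets and their projections}\label{sec:proj}

We work in the PL category; smooth objects are triangulated in the usual way. Throughout, $M$ is a compact connected oriented manifold of dimension $n\ge2$.

\subsection{Projections}
Let $B\subset\rr^n$ be a convex $n$-dimensional polytope and $S=\partial B$. A \emph{presentation} of $M$ is a finite-to-one surjection $\vfi:B\to M$ which maps $\Int B$ homeomorphically, preserving orientation, onto the complement of $Q=\vfi(S)$. One always exists: glue the $n$-simplices of a triangulation of $M$ along a spanning tree of the dual graph. If $M$ is a ball we take $\vfi$ to be the identity.

Let $F\subset M$ be a compact subpolyhedron with
$$\dim F\le n-2,\qquad \dim(F\cap Q)\le n-3 .$$
Provided that $\dim(F\cap\partial M)\le n-3$, the second condition holds after a small isotopy. Put $F_B=\vfi^{-1}(F)$. Choose a center $o\in\Int B\sm F_B$, let $p:B\sm\{o\}\to S$ be radial projection, and put $P=p(F_B)$. On a ray from $o$, ``below'' means closer to $o$. We call the projection \emph{regular} if $p|_{F_B}$ is finite-to-one and the points with more than one preimage in $F_B$ form a set of dimension at most $n-3$. Link diagrams and generic projections of surfaces to $S^3$ are examples.

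\begin{lemma}
The projection is regular for a generic choice of $o$.
\end{lemma}

\begin{proof}
Triangulate $F_B$ linearly and choose $o$ outside every proper affine subspace spanned by vertices. Then $p$ is injective on the affine span of each simplex. If the projections of two simplices overlap in dimension $n-2$, both simplices are $(n-2)$-dimensional and lie in a hyperplane through $o$. They cannot span this hyperplane, so they have the same span. As $p$ is injective there, they are equal.
\end{proof}

From now on the projection is regular.

\subsection{Cells}
A linear triangulation $K$ of $S$ is \emph{adapted} if $\vfi|_S$ is simplicial onto a triangulation of $Q$, and each simplex of some linear triangulation of $F_B$ projects onto a subcomplex of $K$. Adapted triangulations exist, any two have a common adapted subdivision, and the barycentric subdivision $K'$ of an adapted $K$ is adapted (see \cite[Chapter 2]{rs}). We call the $(n-1)$-simplices of $K$ \emph{chambers} and the $(n-2)$-simplices \emph{walls}.

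Over the interior of a simplex $\sigma$ of $K$, the set $F_B\sm S$ is a disjoint union of open simplices, each projecting homeomorphically. Their closures, ordered upwards, are the \emph{interior sheets} $s_1,\dots,s_m$ over $\sigma$. We call $s_{m+1}=\sigma$ the \emph{top sheet}, whether or not it lies in $F_B$. A face of a sheet is a sheet. There is no interior sheet over a chamber and at most one over a wall, and $\vfi$ maps no point of an open wall or chamber into $F$.

The sheets cut the cone over $\sigma$ into convex cells $J_1,\dots,J_{m+1}$, with $J_i$ immediately below $s_i$. We call these cells, and also the vertex $o$, \emph{vertical}. The sheets and vertical cells form a cell decomposition of $B$. Each closed cell is embedded by $\vfi$, and the images form a regular cell decomposition of $M$ in which $F$ and $Q$ are subcomplexes.

\subsection{Labels}
Let $G=\pi_1(M\sm F,\vfi(o))$, let $V$ be a $G$-module, and let $\calV$ be the corresponding local system on $M\sm F$. Given a regular cell decomposition of $M$ with $F$ as a subcomplex, and a cell $e$ with open star $\St e$, put
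$$V_e=H_0(\St e\sm F;\calV).$$
Since $\St e\sm F$ is connected, this is the group of coinvariants of the local fundamental group acting on a fiber of $\calV$. For each face $f$ of $e$ there is a natural surjection $V_e\to V_f$. These maps make
$$C_j(M;V)=\bigoplus_{\dim e=j}V_e$$
into a chain complex, whose homology we call the \emph{branched homology} $BH_*(M;V)$. The coefficients are constant along open cells, so the usual argument shows that it is invariant under subdivision. We use the same notation for subpolyhedra and pairs, with the coefficients restricted from $M$. We also use it for $B$, with $V_e=V_{\vfi(e)}$.

By a $d$-fold cover $X\to M$ branched along $F$ we mean the Fox completion \cite{fox} of a $d$-fold cover of $M\sm F$. If $V=\zz^d$ is its permutation module, then $V_e$ is free on the cells of $X$ over $e$, and so
\begin{equation}\label{eq:cover}
BH_*(M;\zz^d)=H_*(X;\zz).
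\end{equation}
The same holds with any abelian group in place of $\zz$.

Return now to the cells determined by $K$. The cone over a chamber $c$ is a single cell, and its coefficient group is identified with $V_o=V$. Hence for each cell $e$ over a face of $c$ we have a surjection
$$q_{e,c}:V\to V_e .$$
These maps are compatible with passing to faces, and are isomorphisms when $e\not\subset F_B$.

Let $c,c'$ be chambers with a common wall. Their \emph{meridian} $\mu=\mu_{c,c'}$ is the holonomy of the loop that runs out from $o$ over $c$, crosses to $c'$ just below $S$, and returns. It is trivial unless there is an interior sheet over the wall, and in that case it is a Wirtinger generator. Let $\sigma$ be a face of the wall (possibly the wall itself), and let $t$ be the face over $\sigma$ of the lowest sheet over the wall. A vertical cell $J$ over $\sigma$ is a face of the cell below that lowest sheet or of the cell above it, according as $J$ is below or above $t$. Therefore
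\begin{equation}\label{eq:transport}
q_{J,c}=\begin{cases} q_{J,c'}&\text{if $J$ is below $t$,}\\ q_{J,c'}\circ\mu&\text{if $J$ is above $t$.}\end{cases}
\end{equation}

Finally, let $s$ be an oriented sheet over a face of $c$ and let $w\in V$. Define $C(s,c;w)$ to be the cone from $o$ to $s$, with coefficient $q_{J,c}(w)$ on each of its vertical cells $J$. We orient cones so that
\begin{equation}\label{eq:cone}
\partial C(s,c;w)=q_{s,c}(w)\,s-C(\partial s,c;w),
\end{equation}
where $C(\partial s,c;w)$ means $w\,o$ if $s$ is a point.

\section{Disoriented homology of a labelled projection}\label{sec:DH}

For a sheet $s$ over a face of a chamber $c$, define the group of \emph{weights}
$$W_{s,c}=\begin{cases}\ker q_{s,c}&\text{if $s$ is an interior sheet,}\\ V&\text{if $s$ is a top sheet.}\end{cases}$$
If $F$ is a locally flat submanifold near an interior sheet $s$, then $W_{s,c}=(1-\mu_s)V$, where $\mu_s$ is a meridian of $F$ at $s$ joined to $o$ over $c$. If $s'$ is a face of $s$ then $W_{s,c}\subset W_{s',c}$.

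For $k\ge0$ let $\EC_k$ be the abelian group generated by symbols $[s,c;w]$, where $s$ is an oriented $k$-dimensional sheet, $c$ is a chamber containing $p(s)$, and $w\in W_{s,c}$. The symbols are additive in $w$ and change sign with the orientation of $s$. They also satisfy the \emph{crossing relations}: for $c,c',\mu,t$ as in \eqref{eq:transport} and $s$ over $\sigma$,
\begin{equation}\label{eq:crossing}
[s,c;w]=\begin{cases}[s,c';\mu w]+[t,c';(1-\mu)w]&\text{if $s$ is strictly above $t$,}\\ [s,c';w]&\text{otherwise.}\end{cases}
\end{equation}
Here $t$ is oriented so that $p(t)=p(s)$.

The weights on the right lie in the correct groups. Indeed, applying \eqref{eq:transport} to the cell just below $s$ gives $q_{s,c}=q_{s,c'}\mu$ in the first case and $q_{s,c}=q_{s,c'}$ in the second. In the first case there are vertical cells on both sides of $t$, so $q_{t,c'}=q_{t,c}=q_{t,c'}\mu$ and $(1-\mu)V\subset W_{t,c'}$.

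Put $\EC_{-1}=V$. Define
$$\partial[s,c;w]=[\partial s,c;w],\qquad \kappa[s,c;w]=C(s,c;w),\qquad \kappa(v)=v\,o,$$
where $v\in\EC_{-1}$, and $\partial[s,c;w]=w$ if $s$ is a positively oriented point. Let $\tp[s,c;w]=q_{s,c}(w)\,s$. This is a chain in $S$, since it vanishes on interior sheets.

\begin{lemma}\label{lem:kappa}
The maps $\kappa$, $\partial$ and $\tp$ are well defined, and
\begin{equation}\label{eq:dkappa}
\partial\kappa(a)=\tp(a)-\kappa(\partial a).
\end{equation}
The map $\kappa$ is an isomorphism from $\EC_k$ onto the group of vertical $(k+1)$-chains of $B$ whose boundary has no term on an interior sheet. For any choice of one chamber $c(\sigma)\supset\sigma$ for each $k$-simplex $\sigma$,
$$\EC_k\cong\bigoplus_{\sigma}\ \bigoplus_{s\text{ over }\sigma}W_{s,c(\sigma)}.$$
\end{lemma}

\begin{proof}
Apply $\kappa$ to the first case of \eqref{eq:crossing}. On the cells between $t$ and $s$ the two sides agree by \eqref{eq:transport}. On the cells below $t$ they agree because $w=\mu w+(1-\mu)w$. In the second case all the cells involved are below $t$. So $\kappa$ is well defined.

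Any two chambers containing $\sigma$ are joined by a sequence of adjacent chambers containing $\sigma$. Hence the part of $\EC_k$ over $\sigma$ is spanned by the elements $\sum_i[s_i,c;w_i]$ with $c=c(\sigma)$. Write a vertical chain over $\sigma$ as $\sum_i q_{J_i,c}(u_i)J_i$, with $u_i\in V$. For $i\le m$ the coefficient of $s_i$ in its boundary is $q_{s_i,c}(u_i-u_{i+1})$. On the other hand, $\kappa(\sum_i[s_i,c;w_i])$ is the vertical chain with
$$u_i=w_i+\dots+w_{m+1}.$$
This is a bijection from $\bigoplus_iW_{s_i,c}$ to the set of sequences $(u_i)$ with $u_i-u_{i+1}\in\ker q_{s_i,c}$ for all $i\le m$. The last two assertions follow.

On generators, \eqref{eq:dkappa} is \eqref{eq:cone}. Thus $\tp(a)$ and $-\kappa(\partial a)$ are the non-vertical and vertical parts of $\partial\kappa(a)$. Since $\kappa$ is injective, $\tp$ and $\partial$ are well defined.
\end{proof}

Clearly $\partial^2=0$, and applying $\partial$ to \eqref{eq:dkappa} shows that $\tp$ is a chain map.

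\begin{definition}
The \emph{disoriented chain complex} $\DC_*(P;V)$ is the subcomplex of $\EC_*$ consisting of those $a$ with $\vfi_*\tp(a)=0$. Its homology $DH_*(P;V)$ is the \emph{disoriented homology}.
\end{definition}

The condition says that the weights on top sheets cancel when $S$ is glued up to form $M$. If $M=B$, then $\DC_*$ is simply $V$ in degree $-1$ together with the span of the symbols $[s,c;w]$ with $s\subset F$ and $w\in\ker q_{s,c}$. Subdividing $K$ and the vertical chains gives an inclusion of disoriented complexes which commutes with $\kappa$, and we use it without further comment.

\begin{example}\label{ex:rule}
Suppose that an arc on one sheet passes over a lower sheet, from a chamber $c$ to a chamber $c'$. Give it weight $w$ before the crossing and $w'$ after. If $s$ and $t$ are the upper and lower points at the crossing, the contribution to the boundary is
$$[s,c;w]-[s,c';w']=[s,c';\mu w-w']+[t,c';(1-\mu)w].$$
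The term on the upper sheet vanishes exactly when $w'=\mu w$. This is the rule stated in the introduction.
\end{example}

\section{The Gordon-Litherland type pairing}\label{sec:GL}

Let $V,V'$ be $G$-modules, $R$ an abelian group, and $\langle\,,\rangle:V\times V'\to R$ a biadditive pairing with $\langle gv,gv'\rangle=\langle v,v'\rangle$ for all $g\in G$. For a $d$-fold cover we use the dot product on $\zz^d$. Fix $k,l\ge0$ with $k+l=n-2$.

Consider disjoint cycles in $S$ of dimensions $k$ and $l$, with constant coefficients $V$ and $V'$, reduced if the dimension is zero. Their \emph{linking number} is the intersection number in $B$ of chains that they bound, with coefficients multiplied using $\langle\,,\rangle$. For $n=4$ this is the usual linking number in $S^3$, extended bilinearly.

The \emph{shadow} of $a=\sum[s,c;w]$ is the chain $\bar a=\sum w\,p(s)$ in $S$, with constant coefficients. It respects \eqref{eq:crossing}, and the shadow of a cycle is a reduced cycle. Near $o$ the chain $\kappa(a)$ is the cone on $\bar a$. The \emph{support} $|a|\subset S$ is the union of the closed simplices over which $a$ is nonzero. The \emph{rim} of $a$ is the image under $\vfi$ of the set in which the support of $\kappa(a)$ meets $S$.

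\begin{definition}\label{def:transverse}
Cycles $a\in\DC_k(P;V)$ and $b\in\DC_l(P;V')$ are \emph{transverse} if their rims are disjoint, $|a|\cap|b|$ is finite, and each $x\in|a|\cap|b|$ has a neighborhood $U\cong\rr^k\times\rr^l\times\rr$ in $S$ with the following properties:
\begin{enumerate}[(i)]
\item the part of $F_B$ over $U$ is disjoint from $S$ and projects homeomorphically onto $\rr^k\times\rr^l\times0$;
\item $a$ and $b$ have no top weights over $U$, and their supports meet $U$ in $\rr^k\times0\times0$ and $0\times\rr^l\times0$ respectively.
\end{enumerate}
\end{definition}

At such a point $x$, choose a small ball $H_x\subset0\times\rr^l\times\rr$ centered at $x$. It meets $P$ in an $l$-disk $\Delta_x$, which divides it into halves $H_x^\pm$. Let $\Delta_x^\pm$ be the two hemispheres of $\partial H_x$. Orient $\Delta_x$, and orient the other pieces so that
$$\partial H_x^+=\Delta_x^+-\Delta_x,\qquad\partial H_x^-=\Delta_x-\Delta_x^- .$$
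Let $\mu_x$ be the meridian for crossing from the positive to the negative side. Since $b$ is a cycle and there is no lower sheet, $b$ has a constant weight $b_x\in(1-\mu_x)V'$ on $\Delta_x$. Choose $v_x\in V'$ with $b_x=v_x-\mu_xv_x$, and define the \emph{push-off}
$$\tau b=\bar b+\sum_x\big(v_x\Delta_x^+-\mu_xv_x\Delta_x^--b_x\Delta_x\big).$$
This is a reduced cycle disjoint from $|a|$.

\begin{definition}
The \emph{GL-pairing} of transverse cycles is $\lambda(a,b)=\lk(\bar a,\tau b)$.
\end{definition}

In Section \ref{sec:int} we show that $\lambda$ is independent of the choices and defines a pairing on disoriented homology, under a local hypothesis that always holds when $F$ is a locally flat proper submanifold.

\begin{example}\label{ex:seifert}
Let $F\subset B^4$ be a pushed-in Seifert surface. Let $V=V'=\cc$ with $\langle v,v'\rangle=\bar vv'$, and let the meridian act by $\omega\in S^1\sm\{1\}$. For curves $\alpha,\beta$ meeting transversely on the surface, take $a=(1-\omega)\alpha$, $b=(1-\omega)\beta$ and $v_x=1$. Then $\tau b=\beta^+-\omega\beta^-$, where $\beta^\pm$ are push-offs of $\beta$, and
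$$\lambda(a,b)=(1-\bar\omega)\lk(\alpha,\beta^+)+(1-\omega)\lk(\alpha,\beta^-).$$
This is the Levine-Tristram form.
\end{example}

\begin{example}
Let $M$ be the torus, presented as a square, with $F=\emptyset$ and $V=\zz$. A disoriented $0$-cycle is a combination of differences of identified boundary points. The two $0$-spheres formed by midpoints of opposite sides have linking number $\pm1$ in the circle $S$, which is the intersection number of the standard generators of $H_1(M)$.
\end{example}

\section{The homology of branched covers}\label{sec:hom}

We say that a chain lies \emph{over} a subcomplex of $K$ if it is supported in the cone from $o$ on that subcomplex.

\begin{lemma}\label{lem:compress}
Every cellular chain in $B$ or in $M$ differs from a vertical chain by a boundary. If a chain in $B$ lies over a subcomplex of $K$, the bounding chain may be chosen over the same subcomplex.
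\end{lemma}

\begin{proof}
A term on a sheet $s$ has the form $q_{s,c}(w)\,s$, since $q_{s,c}$ is onto. By \eqref{eq:cone}, subtracting $\partial C(s,c;w)$ replaces it with vertical terms. In $M$, every cell that is not vertical is the image of a sheet, and we apply $\vfi_*$ to the same chains.
\end{proof}

\begin{theorem}\label{thm:homology}
For every $G$-module $V$ and every $k\ge-1$, the map $\vfi_*\kappa$ induces an isomorphism
$$DH_k(P;V)\cong BH_{k+1}(M;V),$$
natural in $V$.
\end{theorem}

\begin{proof}
The vertical cells of $B$ and $M$ correspond bijectively. By Lemma \ref{lem:kappa}, $\vfi_*\kappa$ therefore identifies $\DC_k$ with the group of vertical $(k+1)$-chains of $M$ whose boundary is vertical, and it anticommutes with $\partial$. So it suffices to show that the subcomplex formed by these chains has the same homology as $C_*(M;V)$.

By Lemma \ref{lem:compress} every cycle is homologous to a vertical cycle, and this lies in the subcomplex. If a vertical cycle equals $\partial y$, the same lemma lets us take $y$ to be vertical. Then $y$ has vertical boundary, so it too lies in the subcomplex.
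\end{proof}

Together with \eqref{eq:cover} this proves Theorem \ref{thm:A}. It also shows that $DH_*(P;V)$ does not depend on the presentation, the projection or the triangulation.

\section{The intersection pairing of branched covers}\label{sec:int}

\subsection{Duality}
For a cell $e$ of $M$ let $C(e)=\bigoplus_{f\ge e}V_f$, a quotient complex of $C_*(M;V)$. It computes the local branched homology at the points of $e$. We call $V$ \emph{admissible} if $H_j(C(e))=0$ for all $e$ and all $j\ne n$, and also for $j=n$ when $e\subset\partial M$.

\begin{lemma}\label{lem:admissible}
The module $V$ is admissible in each of the following cases:
\begin{enumerate}[(a)]
\item $F$ is a locally flat, properly embedded $(n-2)$-manifold, and $V$ is arbitrary;
\item $V$ is the permutation module, over any abelian group, of a branched cover $X$ which is a manifold whose boundary is the preimage of $\partial M$.
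\end{enumerate}
In case (a), the local homology at an interior point of $F$ is $\ker(1-\mu)$, where $\mu$ is a meridian.
\end{lemma}

\begin{proof}
In case (b), $C(e)$ computes the sum of the local homology groups of $X$ at the preimages of a point. In case (a) there is nothing to check away from $F$. Near an interior point of $F$ the pair is $\rr^{n-2}\times(D^2,0)$, and the chain complex of $(D^2,\partial D^2)$ is
$$V\xrightarrow{\,1-\mu\,}V\longrightarrow V/(1-\mu)V$$
in degrees $2,1,0$. At a boundary point there is a half-line factor, so the local homology vanishes.
\end{proof}

Admissibility is the only local input to the proof of duality by dual blocks \cite[Chapter 8]{mu}, which we recall in the form we need. In a derived subdivision of the cell structure, let $e^*$ be the union of the simplices $e_0<\dots<e_r$ with $e\le e_0$, and let $\dot e^*$ be the union of those with $e<e_0$. A neighborhood of a point of $e$ is the product of an open cell with the open cone $e^*\sm\dot e^*$, so
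$$BH_j(e^*,\dot e^*;V)\cong H_{j+\dim e}(C(e)).$$
For admissible $V$ this vanishes unless $e\not\subset\partial M$ and $j=n-\dim e$. In that case it is the group $V^e$ of sections of $\calV$ over $\St e\sm F$, because an $n$-cycle of $C(e)$ is a family of sections over the $n$-cells which agree across the $(n-1)$-cells.

Filtering $M$ by the dimension of the blocks now shows that $BH_*(M;V)$ is computed by the \emph{block chains} $\sum y_ee^*$, with $y_e\in V^e$. The same is true of any union of blocks. The complex of block chains is the cellular cochain complex of $(M,\partial M)$ with coefficients $V^e$.

An invariant pairing induces pairings $V_e\times(V')^e\to R$. For admissible $V'$ we thus obtain the \emph{intersection pairing}
$$BH_j(M;V)\times BH_{n-j}(M;V')\to R,\qquad \Big(\sum x_ee\Big)\cdot\Big(\sum y_ee^*\Big)=\sum\langle x_e,y_e\rangle ,$$
where blocks are oriented so that $e\cdot e^*=1$. In case (b) of Lemma \ref{lem:admissible} the blocks of $X$ correspond to the orbit sums that span $V^e$, and this is the usual intersection pairing of $X$. In case (a) it is the pairing on intersection homology with local coefficients \cite{gm}, although we will not use this.

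As for manifolds, the pairing does not depend on the cell structure and is local: \emph{if the supports of cycles $x$ and $y$ meet only at an interior point of $M\sm F$, then $x\cdot y$ is their ordinary intersection number at that point.} To see this, take a fine triangulation in which both supports are subcomplexes. Then $y$ is homologous to a block cycle within the union of the blocks of the simplices that meet its support. Only simplices containing the common point contribute to $x\cdot y$, and near that point we are in a manifold with constant coefficients.

\subsection{Transverse representatives}
Let $K^{[j]}$ be the dual $j$-skeleton of $K$. This is the subcomplex of $K'$ spanned by the barycenters of the simplices of dimension at least $n-1-j$. By counting vertices we see that
\begin{equation}\label{eq:generic}
\begin{array}{l}
\text{each open $k$-simplex of $K^{[k]}$ lies in an open chamber of $K$;}\\
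\text{each open $k$-simplex of $K^{[k+1]}$ lies in an open wall or chamber of $K$.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:dual}
Let $V$ be admissible and $0\le k\le n-2$. Every class in $DH_k(P;V)$ is represented by a cycle $a$ on $K'$ which lies over $K^{[k+1]}$ and has top weights only on $K^{[k]}$. In particular
$$|a|\subset K^{[k]}\cup\big(P\cap K^{[k+1]}\big).$$
\end{lemma}

\begin{proof}
Form derived subdivisions of $B$ and $M$ by starring each cell over $\sigma$ at a point on the ray through the barycenter of $\sigma$. Represent the corresponding class of $BH_{k+1}(M;V)$ by a block cycle $y$. Each $(k+1)$-simplex of $y$ is a flag of cells of dimensions $n-k-1,\dots,n$. It lies in a closed $n$-cell, and so lifts uniquely to $B$. Let $\tilde y$ be the lifted chain.

A cell of dimension at least $n-k-1$ is not the vertex $o$, and it lies over a simplex of dimension at least $n-k-2$. If it is contained in $S$, then it is itself a simplex of dimension at least $n-k-1$. Hence $\tilde y$ lies in the cone $Y$ over $K^{[k+1]}$ and meets $S$ only in $E=K^{[k]}$. Since $\vfi$ is a homeomorphism on $\Int B$ and $\partial y=0$, the chain $\partial\tilde y$ is supported in $E$.

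Now use the cell structure determined by $K'$, in which $Y$ and $E$ are subcomplexes. Represent the class of $\tilde y$ in $BH_{k+1}(Y,E;V)$ by a cellular chain. As $\dim E=k$, this chain differs from $\tilde y$ by a boundary. By Lemma \ref{lem:compress} we may take it to be vertical, and its boundary is still $\partial\tilde y$. By Lemma \ref{lem:kappa} it equals $\kappa(a)$ for some $a$ over $K^{[k+1]}$ with
$$\partial a=0,\qquad\tp(a)=\partial\tilde y.$$
Then $\vfi_*\tp(a)=\partial y=0$, so $a\in\DC_k$, and $\vfi_*\kappa(a)$ is homologous to $y$.

Finally, by \eqref{eq:generic} no $k$-simplex $\sigma$ of $K^{[k+1]}$ lies in $F_B$, so $q_{\sigma,c}$ is injective for each of them. Since $\tp(a)$ is supported in $E$, the top weights of $a$ vanish off $E$.
\end{proof}

\begin{proposition}\label{prop:transverse}
If $V$ and $V'$ are admissible, then any two classes in $DH_k(P;V)$ and $DH_l(P;V')$, with $k+l=n-2$, have transverse representatives.
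\end{proposition}

\begin{proof}
Choose $a$ by applying Lemma \ref{lem:dual} to $K$, and $b$ by applying it to $K'$. Then $|a|$ is a union of $k$-simplices of $K'$. The $k$-skeleton of $K'$ is disjoint from $(K')^{[l]}$, and it meets $(K')^{[l+1]}$ only in the barycenters of $k$-simplices. So each $x\in|a|\cap|b|$ is the barycenter of a $k$-simplex $\sigma\subset|a|\cap P$.

By \eqref{eq:generic}, the interior of $\sigma$ lies in an open wall of $K$, and $a$ has no top weight on $\sigma$. Near $x$ the set $P$ coincides with this wall, and $F_B$ consists of the single interior sheet over it. Let $\sigma^*$ be the block of $S$ dual to $\sigma$. It is an $(l+1)$-ball, which $P$ cuts into two half-balls along the $l$-disk $\sigma^*\cap P$. A neighborhood of $x$ is the product of the interiors of $\sigma$ and $\sigma^*$, compatibly with $P$. Near $x$ the cycle $b$ has no top weights and is supported on $\sigma^*\cap P$, so it has constant weight on that disk. This gives the local model of Definition \ref{def:transverse}.

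It remains to compare the rims. The cone on an interior sheet meets $S$ only in points of $F_B$. Hence a point of the rim of $b$ has the form $\vfi(x_2)$ with
$$x_2\in(K')^{[l]}\cup\big(F_B\cap(K')^{[l+1]}\big).$$
Suppose it also equals $\vfi(x_1)$ with $x_1\in|a|$. The map $\vfi$ is simplicial and nondegenerate on $K'$, so $x_2$ lies in the $k$-skeleton of $K'$. It follows that $x_2$ is the barycenter of a $k$-simplex and lies in $F_B$, and then the same is true of $x_1$. But by \eqref{eq:generic} the barycenter of a $k$-simplex of $|a|$ lies in an open wall or chamber of $K$, and these miss $F_B$. Thus the rim of $b$ is disjoint from $\vfi(|a|)$, which contains the rim of $a$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:pairing}
Let $V,V'$ be admissible modules with an invariant pairing, and let $k,l\ge0$ with $k+l=n-2$. For any transverse cycles $a\in\DC_k(P;V)$ and $b\in\DC_l(P;V')$, and any choices in the definition of $\tau b$,
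$$\lambda(a,b)=[\vfi_*\kappa(a)]\cdot[\vfi_*\kappa(b)].$$
Hence $\lambda$ is a well-defined pairing $DH_k(P;V)\times DH_l(P;V')\to R$, and the isomorphisms of Theorem \ref{thm:homology} identify it with the intersection pairing.
\end{theorem}

\begin{proof}
The chains $\kappa(a)$ and $\kappa(b)$ overlap along a radial segment for each $x\in|a|\cap|b|$. We remove these overlaps by changing $\kappa(b)$ by a boundary.

Take $o$ as the origin, and choose $\varepsilon>0$ so small that $(1-\varepsilon)H_x$ lies strictly above the interior sheet over $H_x$. For a chain $\gamma$ in $H_x$ write $C\gamma$ for the cone from $o$ to $(1-\varepsilon)\gamma$. The cones on the two components of $H_x\sm\Delta_x$ miss $F_B$, so we may transport coefficients from $o$ along each of them. With this convention put
$$Z_x=v_x\,CH_x^++\mu_xv_x\,CH_x^- .$$

We compute the coefficient of $\partial Z_x$ along $C\Delta_x$. It is $v_x$ transported on the positive side, minus $\mu_xv_x$ transported on the negative side. By \eqref{eq:transport}, this is zero above the sheet and is $v_x-\mu_xv_x=b_x$ below it. Therefore
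$$\partial Z_x=\kappa(b_x\Delta_x)-v_x\,C\Delta_x^++\mu_xv_x\,C\Delta_x^-+\Lambda_x,$$
where $b_x\Delta_x$ stands for the part of $b$ over $\Delta_x$, and $\Lambda_x$ is supported in $(1-\varepsilon)H_x$. Set
$$y=\kappa(b)-\sum_x\partial Z_x=\kappa\Big(b-\sum_xb_x\Delta_x\Big)+\sum_x\big(v_x\,C\Delta_x^+-\mu_xv_x\,C\Delta_x^--\Lambda_x\big).$$
Then $\vfi_*y$ is homologous to $\vfi_*\kappa(b)$, and near $o$ the chain $y$ is the cone on $\tau b$.

All the terms of $y$ except the $\Lambda_x$ lie over a set disjoint from $|a|$. Over $H_x$ the support of $\kappa(a)$ is the segment from $o$ to the point of the interior sheet over $x$, and this misses $\Lambda_x$. So in $B$ the supports of $\kappa(a)$ and $y$ meet at most in $o$. Applying $\vfi$ could create further intersections only in $Q$. There the two supports are contained in the rims of $a$ and $b$, which are disjoint.

By locality, the intersection number is that of the cones on $\bar a$ and $\tau b$ at their common vertex. By definition this is $\lk(\bar a,\tau b)$. The last assertion now follows from Proposition \ref{prop:transverse}.
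\end{proof}

Theorem \ref{thm:B} is the case $V=V'=\zz^d$, by Lemma \ref{lem:admissible}(b). We record two other cases.

\begin{corollary}
Let $X$ be as in Lemma \ref{lem:admissible}(b), and let $k,l\ge0$ with $k+l=n-3$. Suppose that $a\in\DC_k(P;\zz^d)$ and $b\in\DC_l(P;\zz^d)$ represent torsion classes, and write $Na=\partial a'$ with $N>0$. Then the torsion linking form of $X$ on these classes is $\lambda([a'/N],[b])\in\qq/\zz$, up to the sign convention in its definition.
\end{corollary}

\begin{proof}
The chain $a'/N$ is a disoriented cycle with coefficients $(\qq/\zz)^d$. Its class in $H_{k+2}(X;\qq/\zz)$ is sent by the Bockstein to the class of $a$, up to sign. The linking form is by definition the intersection of such a class with the class of $b$. Apply Theorem \ref{thm:pairing} to the pairing $(\qq/\zz)^d\times\zz^d\to\qq/\zz$.
\end{proof}

\begin{corollary}\label{cor:complement}
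Suppose that the local homology of $V$ and of $V'$ vanishes at every point of $F$. Then $DH_*(P;V)\cong H_{*+1}(M\sm F;\calV)$, likewise for $V'$, and $\lambda$ is the twisted intersection pairing of $M\sm F$.
\end{corollary}

\begin{proof}
Both modules are admissible, and the blocks dual to cells of $F$ contribute nothing to the complex of block chains. The remaining blocks form a deformation retract of $M\sm F$, and the block chains on them compute its twisted homology. The twisted intersection pairing is given by the same formula in terms of cells and blocks, so Theorems \ref{thm:homology} and \ref{thm:pairing} apply.
\end{proof}

By Lemma \ref{lem:admissible}, the hypothesis holds when $F$ is a locally flat proper submanifold and $1-\mu$ is injective for every meridian. For example, if $F\subset B^n$ is oriented then meridians have infinite order, and we may take $V=V'=\zz[G]$ with $\langle g,h\rangle=g^{-1}h$. Then $\lambda$ is the equivariant intersection pairing of the universal cover of $B^n\sm F$.

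\section{Branched covers of the ball}\label{sec:ball}

In this section $M=B$ and $F$ is a locally flat proper submanifold. For computations one wants a complex with far fewer generators than $\DC_*$. Suppose $F$ has a handle decomposition, and let $F_j$ be the union of the handles of index at most $j$, with $F_{-1}=\emptyset$. We say that the handles are \emph{ordered} if any point of $F$ lying strictly below a point of $F_j$ belongs to $F_{j-1}$. Bridge decompositions of tangles have this property, as do the surfaces determined by the descriptions in \cite[Sections 3 and 9]{os}.

\begin{proposition}\label{prop:handles}
If the handles are ordered, then $DH_*(P;V)$ is the homology of a complex with $V$ in degree $-1$ and
$$\bigoplus_{h\text{ of index }j}(1-\mu_h)V$$
in degree $j\ge0$, where $\mu_h$ is a meridian of the handle $h$. The summand for $h$ consists of the weightings of its core that obey the rule of Example \ref{ex:rule}, and the differential is induced by $\partial$.
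\end{proposition}

\begin{proof}
Choose $K$ so that each $F_j$ is a union of sheets. Let $\DC^j$ be the subcomplex spanned by $V$ in degree $-1$ and by the generators on sheets in $F_j$. The relation \eqref{eq:crossing} introduces only lower sheets. So the part of $\DC^j$ over a simplex is the direct sum of the groups $\ker q_{s,c}$ for the sheets $s\subset F_j$ over it, and at most one of these sheets is not in $F_{j-1}$.

Thus $\DC^j/\DC^{j-1}$ has one summand $\ker q_{s,c}$ for each simplex $s$ of $F_j$ not in $F_{j-1}$. In this quotient, \eqref{eq:crossing} just multiplies weights by $\mu$ or by $1$. The face maps between the summands are the inclusions $\ker q_{s,c}\subset\ker q_{s',c}$. By local flatness these are equalities, since both local groups are generated by the same meridian.

The quotient is therefore the chain complex of $(F_j,F_{j-1})$ with coefficients in a local system on $F_j\sm F_{j-1}$. Each component of this set is a copy of $\Int D^j\times D^{n-2-j}$, on which the system is trivial. So the homology of the quotient is concentrated in degree $j$, where it is $\bigoplus_h(1-\mu_h)V$, carried by the cores. The standard argument for cellular homology completes the proof.
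\end{proof}

For the double cover, $V=\zz e_1\oplus\zz e_2$ and every group $(1-\mu_h)V$ is generated by $e_1-e_2$, on which meridians act by $-1$. A weighted core changes sign each time it passes over a lower sheet, and deposits twice its weight there. For $n=3$ and $n=4$, Proposition \ref{prop:handles} therefore gives the complexes of \cite[Section 2 and Definition 5.3]{os}. The only difference is that the group in degree $-1$ there is $\zz(e_1-e_2)$ instead of $V$, which yields reduced homology.

For the pairing, if $b_x=e_1-e_2$ we may take $v_x=e_1$. We have
$$\langle e_1-e_2,e_1\rangle=\langle e_1-e_2,-e_2\rangle=1,\qquad\langle e_1-e_2,e_1-e_2\rangle=2 .$$
So $\lambda$ is the linking number of the first cycle with two copies of the second, pushed off to opposite sides at each crossing. This is the GL-pairing of \cite{gl,os}.

\begin{example}[The irregular 3-fold cover of the trefoil]
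The standard diagram of the trefoil has underbridges $u_i$ and overbridges $o_i$, for $i\in\zz/3$, where $o_i$ runs from $u_i$ over $u_{i+2}$ to $u_{i+1}$. Let $V=\zz^3$ with basis $e_i$, and label $u_i$ by the transposition $\mu_i$ that fixes $e_i$. The weights on $u_i$ are generated by $f_i=e_{i+1}-e_{i+2}$. Give $o_i$ the initial weight $f_i$. Since $\mu_{i+2}f_i=-f_{i+1}$ and $(1-\mu_{i+2})f_i=-f_{i+2}$, we find
$$\partial o_i=-(u_0+u_1+u_2),\qquad\partial u_i=f_i .$$
Hence $DH_1\cong\zz^2$, $DH_0=0$ and $DH_{-1}\cong\zz$. This agrees with the classical fact that the cover of $B^3$ is $S^3$ with three balls removed.
\end{example}

\begin{example}[An irregular cover of the 4-ball]
Let $D\subset S^3$ be a disk and $\gamma$ a knot meeting it transversely in two interior points, which divide $\gamma$ into arcs $\gamma_1,\gamma_2$. Let $A$ be a thin annulus along $\gamma$ with framing $f$. Push $D\cup A$ into $B^4$ with $D$ below $A$. Label $D$ by $\mu=(12)$, and label the parts of $A$ along $\gamma_1$ and $\gamma_2$ by $(13)$ and $(23)$. This defines a 3-fold cover $X$.

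There are two $0$-handles and one $1$-handle. The weights $e_1-e_2$ and $e_1-e_3$ of the $0$-handles are independent in $V$, so Proposition \ref{prop:handles} gives $H_1(X)=0$ and $H_2(X)\cong\zz$. Let $\delta\subset D$ be an arc from the end of $\gamma_1$ to its beginning, and put $w=e_1-e_3$. A generator $a$ has weight $w$ on $\gamma_1$, weight $\mu w$ on $\gamma_2$ and weight $(1-\mu)w$ on $\delta$. Its shadow is
$$\bar a=w\,\alpha+\mu w\,\beta,\qquad\alpha=\gamma_1+\delta,\quad\beta=\gamma_2-\delta .$$
Form $a',\alpha',\beta'$ in the same way from a parallel of $\gamma$ in $A$ and an arc $\delta'\subset D$ disjoint from $\delta$. The supports of $a$ and $a'$ are disjoint, so no push-off is needed. Put $\nu=\lk(\alpha,\beta')+\lk(\beta,\alpha')$, so that $\lk(\alpha,\alpha')+\lk(\beta,\beta')=f-\nu$. Since $\langle w,w\rangle=\langle\mu w,\mu w\rangle=2$ and $\langle w,\mu w\rangle=1$, the generator of $H_2(X)$ has square
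$$\lambda(a,a')=2(f-\nu)+\nu=2f-\nu .$$
\end{example}

\section{The signature formula}\label{sec:sig}

Let $L=L_1\cup\dots\cup L_r\subset S^3$ be an oriented colored link. Let $F=F_1\cup\dots\cup F_r$, where the $F_i\subset B^4$ are compact oriented locally flat proper surfaces with $\partial F_i=L_i$, meeting one another only in transverse interior double points. For $\omega\in(S^1\sm\{1\})^r$ let $\cc_\omega$ be the module $\cc$ on which the positive meridians of $F_i$ act by $\omega_i$, with its standard Hermitian pairing. Every weight group is then $\cc$, so a disoriented chain is a complex chain on $F$, subject to the crossing rule.

We use the following result of Viro \cite{v2}, proved in this form by Conway, Nagel and Toffoli \cite[Proposition 1.1]{cnt}: for any such $F$ and $\omega$, the Cimasoni-Florens signature $\sigma_L(\omega)$ of \cite{cf} equals the signature of the $\cc_\omega$-twisted intersection form of the exterior of $F$.

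\begin{proof}[Proof of Theorem \ref{thm:C}]
At a point of $F$ other than a double point, the local homology of $\cc_\omega$ vanishes by Lemma \ref{lem:admissible} and its proof, because $1-\omega_i\ne0$. At a double point of $F_i$ and $F_j$ the local model is the product of two disks, each with a marked center. The local complex is then the tensor product of the acyclic complexes
$$\cc\xrightarrow{\,1-\omega_i\,}\cc\qquad\text{and}\qquad\cc\xrightarrow{\,1-\omega_j\,}\cc ,$$
so it is acyclic as well.

By Corollary \ref{cor:complement}, the form $\lambda$ on $DH_1(P;\cc_\omega)$ is isomorphic to the twisted intersection form on $H_2(B^4\sm F;\cc_\omega)$. In particular it is Hermitian, and by the result just quoted its signature is $\sigma_L(\omega)$.
\end{proof}

For a pushed-in Seifert surface, Example \ref{ex:seifert} shows that this formula is the usual definition of the Levine-Tristram signature.

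\end{document}
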